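\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\disc{\operatorname{disc}}

\begin{document}

\title{Upper bounds in the Erd\H{o}s discrepancy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao deduced from the entropy decrement argument that every sequence of unit vectors $f(1),f(2),\dots$ in a Hilbert space has unbounded sums $f(d)+f(2d)+\dots+f(nd)$. He suggested that the growth rate $\sqrt{\log N}$ of a standard example is best possible. We construct, for each $N$, a sequence whose sums with $n\le N$ are all
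$$O\big((\log N\cdot\log G(N))^{1/4}\big),$$
where $G(N)$ measures the largest gap below $N$ between primes of a given quadratic character modulo $5$. Thus $\sqrt{\log N}$ is not a universal lower bound unless these gaps are as large as a power of $N$, and a weak form of Cram\'er's conjecture lowers the exponent to $1/4+o(1)$.

We also show, with no hypothesis on the primes, that all sums whose difference $d$ has no prime factor above $y$ can be made $O(\sqrt{\log y\log\log y})$, whatever their length. For these differences there are also $\pm1$ sequences with bounded sums, including one that is multiplicative like the Liouville function at every prime up to $y$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be the Liouville function. Tao \cite{tao-equiv} showed that the logarithmically averaged Chowla and Sarnak conjectures for $\lambda$ are equivalent. The step that reaches the Chowla conjecture is the entropy decrement argument of \cite{tao-chowla}, which exploits the identities $\lambda(pn)=-\lambda(n)$ for small primes $p$. Its best known application is the following solution to a problem of Erd\H{o}s \cite{erdos}.

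\begin{theorem}[Tao \cite{tao-erd}]\label{edp}
If $f(1),f(2),\dots$ are unit vectors in a Hilbert space, then
$$\sup_{n,d\in\N}\Big\|\sum_{j=1}^n f(jd)\Big\|=\infty.$$
\end{theorem}

This paper concerns how strong a quantitative form of Theorem \ref{edp} can be, and how much of it can be obtained from small primes. Write
$$\disc(f;N):=\max_{nd\le N}\Big\|\sum_{j=1}^n f(jd)\Big\|,$$
and let $D(N)$ be the infimum of $\disc(f;N)$ over all sequences of unit vectors in all Hilbert spaces.

Borwein, Choi and Coons \cite{bcc} studied $\pm1$ sequences obtained by altering a Dirichlet character at its modulus, for which $\disc(f;N)\ll\log N$. A vector-valued version of their construction \cite{tao-erd} gives $D(N)\ll\sqrt{\log N}$. Tao suggested in the same paper that this order cannot be improved. We record the suggestion in a uniform form.

\begin{conjecture}\label{conj}
One has $D(N)\gg\sqrt{\log N}$.
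\end{conjecture}

McNamara \cite{mcnamara} gave an explicit lower bound of iterated logarithm type. See \cite{gowers} for the history of the problem and the work of the Polymath5 project.

Let $G(N)$ be the least positive integer $G$ such that any $G$ consecutive integers in $[1,N]$ include both a prime $\equiv\pm1\pmod 5$ and a prime $\equiv\pm2\pmod 5$. Since $\lfloor N/G(N)\rfloor\le\pi(N)$, we have
\begin{equation}\label{gtriv}
\log N\ll G(N)\le N+1.
\end{equation}
The model of Cram\'er \cite{cramer} predicts that $G(N)\ll\log^2N$. Our main result bounds the discrepancy in terms of this quantity.

\begin{theorem}\label{main}
For every $N\ge2$ there is a sequence of unit vectors $f(1),f(2),\dots$ such that
$$\Big\|\sum_{j=1}^n f(jd)\Big\|\ll(\log N\cdot\log G(N))^{1/4}$$
for all $n\le N$ and all $d\in\N$. In particular, the same bound holds for $D(N)$.
\end{theorem}

Inserting the trivial upper bound in \eqref{gtriv} recovers $D(N)\ll\sqrt{\log N}$. In the other direction, Conjecture \ref{conj} would force $G(N)\ge N^c$ for some $c>0$ and all large $N$. Under weak hypotheses on prime gaps we obtain a single infinite sequence with a smaller exponent.

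\begin{corollary}\label{cor}
Let $0<\theta<1$, and suppose that $G(N)\le\exp((\log N)^\theta)$ for all large $N$. Then there is a sequence $f$ of unit vectors with
$$\disc(f;N)\ll(\log N)^{(1+\theta)/4}$$
for all $N\ge3$. If $G(N)\le(\log N)^{O(1)}$ for large $N$, the bound may be replaced by $(\log N\log\log N)^{1/4}$. The implied constants may depend on those in the hypothesis.
\end{corollary}

Call an integer \emph{$y$-smooth} if all its prime factors are at most $y$. When the difference $d$ is restricted to such integers, no information on prime gaps is needed, and the bounds do not depend on the length of the progression.

\begin{theorem}\label{smooth}
Let $y\ge3$.
\begin{itemize}
\item[(i)] There is a sequence $f$ of unit vectors such that
$$\Big\|\sum_{j=1}^n f(jd)\Big\|\ll\sqrt{\log y\log\log y}$$
for all $n\in\N$ and all $y$-smooth $d$. There is also a sequence of complex numbers of modulus one for which these sums are $O(\log y\log\log y)$.
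\item[(ii)] Given any signs $\epsilon_p$ for the primes $p\le y$, there is a function $f\colon\N\to\{-1,+1\}$ with $f(pn)=\epsilon_pf(n)$ for all $p\le y$ and $n\in\N$, such that
$$\Big|\sum_{j=1}^n f(jd)\Big|\le y^{O(\log\log y)}$$
for all $n\in\N$ and all $y$-smooth $d$.
\end{itemize}
\end{theorem}

\begin{remark}
The proof of Theorem \ref{edp} begins with a Fourier-analytic reduction to multiplicative functions. That reduction uses only differences $d=\prod_{p\le y}p^{a_p}$ with every $a_p\ge1$, and for these to lie in $[1,N]$ one needs $y\ll\log N$. By Theorem \ref{smooth}(i), no argument confined to such differences can give a lower bound for $D(N)$ larger than $(\log\log N)^{1/2+o(1)}$. This remains so however strong a correlation estimate is used afterwards.

Taking $\epsilon_p=-1$ in part (ii) shows that the identities $\lambda(pn)=-\lambda(n)$ for any finite set of primes are compatible with bounded partial sums.
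\end{remark}

\begin{remark}
These results have limitations. We prove no new case of the Chowla or Sarnak conjectures. Theorem \ref{main} is unconditional, but it contradicts Conjecture \ref{conj} only under an unproved hypothesis such as $G(N)=N^{o(1)}$. It does not determine the growth rate for $\pm1$ sequences. Finally, the suggestion in \cite{tao-erd} can also be read as a statement about one fixed sequence, with $n\le N$ and $d$ unrestricted. Corollary \ref{cor} does not address that reading.
\end{remark}

The proof of Theorem \ref{main} has three steps.
\begin{itemize}
\item The Borwein--Choi--Coons sequence has small sums over every short interval, and its discrepancy comes from a slow drift at long scales. We cancel the drift, one block at a time, by slightly rotating the values at the primes.
\item A change at $p$ also changes every multiple $ep$, and these changes must be corrected in later blocks. For small $e$ their effect is a Dirichlet convolution on the sequence of blocks, which can be inverted exactly.
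\item For large $e$ we use only the triangle inequality. This loses a factor $G(N)^{O(1)}$ each time it is used, but it can be used only a limited number of times in succession below $N$. Balancing the total loss against the block length gives the exponent $1/4$.
\end{itemize}
For Theorem \ref{smooth}, the integers with no prime factor up to $y$ take the place of the primes. Large multipliers are then rare in every block, and the loss in the third step disappears.

Using primes in short intervals to prescribe the sums of a multiplicative function over primes is a familiar device in the study of Helson zeta functions; see for instance \cite{seip}. Here we must control the sums over all integers, with bounded error.

\subsection{Notation}

We write $A\ll B$, $B\gg A$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$, which is absolute unless stated otherwise. The letter $p$ denotes a prime, and $d,e,m,n,r$ denote positive integers. We write $\mu$ for the M\"obius function. The unit circle $S^1$ carries its Haar probability measure, denoted $dz$.

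An integer is \emph{$y$-rough} if it has no prime factor $p\le y$. Every $n$ is uniquely a product $er$ with $e$ a $y$-smooth number and $r$ a $y$-rough number. We call $e$ the \emph{smooth part} of $n$.

Given positive integers $\ell$ and $L$ with $\ell\mid L$, the \emph{blocks} are the intervals $I_m:=(L(m-1),Lm]$ for $m\in\N$. The \emph{cells} are the intervals $(\ell(t-1),\ell t]$ for $t\in\N$. A sum over an interval runs over the integers in it.

\section{Modified characters and block sums}\label{prelim}

In this section we set up the tools shared by the two constructions.

Let $\chi$ be the Dirichlet character modulo $5$ with $\chi(2)=i$. Thus $\chi(n)\in\{1,-1\}$ for $n\equiv\pm1\pmod5$, and $\chi(n)\in\{i,-i\}$ for $n\equiv\pm2\pmod5$. The sum $s(x):=\sum_{n\le x}\chi(n)$ satisfies $|s(x)|\le\sqrt2$ and vanishes at the multiples of $5$.

For $z\in S^1$, let $\chi_z$ be the completely multiplicative function with $\chi_z(5)=z$ and $\chi_z(p)=\chi(p)$ for $p\ne5$. Sorting the integers by the power of $5$ dividing them gives
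$$S_z(x):=\sum_{n\le x}\chi_z(n)=\sum_{j\ge0}z^js(x/5^j).$$
Let $L$ be a power of $5$, and write $L^2=5^k$. Then $S_z(L^2t)=z^kS_z(t)$ for integers $t\ge0$, and
\begin{equation}\label{split}
S_z(x)=P_z(x)+z^kS_z(\lfloor x/L^2\rfloor),\qquad P_z(x):=\sum_{0\le j<k}z^js(x/5^j).
\end{equation}
The triangle inequality and Parseval's identity give, uniformly in $x$,
\begin{equation}\label{pz}
|P_z(x)|\ll\log L,\qquad\int_{S^1}|P_z(x)|^2\,dz\ll\log L.
\end{equation}
The second term in \eqref{split} is the drift that we wish to remove. We spread the required correction evenly among the blocks by setting
\begin{equation}\label{bdef}
b(m):=-\frac{z^k}{L}\chi_z(\lceil m/L\rceil),\qquad\text{so that }|b(m)|=\frac1L.
\end{equation}

\begin{lemma}[Removing the drift]\label{drift}
Let $x\ge1$ and $f\colon\N\to\C$. Suppose that $|f(n)-\chi_z(n)|\le1/L$ for all $n\le x$, and that
\begin{equation}\label{target}
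\sum_{n\in I_m}(f(n)-\chi_z(n))=b(m)
\end{equation}
whenever $2\le m\le x/L$. Then $\sum_{n\le x}f(n)=P_z(x)+O(1)$.
\end{lemma}

\begin{proof}
The first block and the final incomplete block each contribute at most $1$ in magnitude to the sum of $f-\chi_z$. Hence
$$\sum_{n\le x}(f(n)-\chi_z(n))=\sum_{m\le x/L}b(m)+O(1)=-z^kS_z(\lfloor x/L^2\rfloor)+O(1),$$
where we have grouped the indices $m$ into runs of length $L$. Now add \eqref{split}.
\end{proof}

We next describe how a correction is passed on to multiples. Let $g,c\colon\N\to\C$. We say that $g$ \emph{follows $c$ within $\delta$} on $I_m$ if
$$\Big|\sum_{u<r\le v}g(r)-\frac{v-u}{L}c(m)\Big|\le\delta$$
for every real interval $(u,v]\subset I_m$. In particular, suppose that every cell $J\subset I_m$ satisfies
\begin{equation}\label{cell}
\sum_{r\in J}g(r)=\frac\ell Lc(m),\qquad\sum_{r\in J}|g(r)|\ll\frac\ell L|c(m)|.
\end{equation}
An interval cuts at most two cells, so $g$ then follows $c$ within $O(\ell|c(m)|/L)$ on $I_m$.

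Because the blocks are aligned at the multiples of $L$, we have
\begin{equation}\label{nest}
\Big(\frac{L(m-1)}e,\frac{Lm}e\Big]\subset I_{\lceil m/e\rceil}
\end{equation}
for all $m,e$. Also $\lceil m/e\rceil<m$ when $m,e\ge2$. So if $m\ge2$ and $g$ follows $c$ within $\delta$ on each of $I_1,\dots,I_{m-1}$, then for any $R\ge1$ and any function $\psi$ with $|\psi|\le1$,
\begin{equation}\label{small-e}
\sum_{2\le e\le R}\psi(e)\sum_{r:\,er\in I_m}g(r)=\sum_{2\le e\le R}\frac{\psi(e)}e\,c(\lceil m/e\rceil)+O(R\delta).
\end{equation}

\begin{lemma}[Inversion on blocks]\label{invert}
Let $\psi$ be completely multiplicative, let $c(1)=0$, and define
\begin{equation}\label{wdef}
w(m):=\sum_{e\ge1}\frac{\psi(e)}e\,c(\lceil m/e\rceil).
\end{equation}
Then $w(m)$ depends only on $c(1),\dots,c(m)$, and
$$|c(m)|\le\Big(\sum_{d<m}\frac{|\psi(d)|}d\Big)\max_{m'\le m}|w(m')|.$$
\end{lemma}

\begin{proof}
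Only the terms $e<m$ contribute to \eqref{wdef}; in particular $w(1)=0$. Using the identity $\lceil\lceil m/d\rceil/e\rceil=\lceil m/(de)\rceil$, we obtain
$$\sum_{d\ge1}\frac{\mu(d)\psi(d)}d\,w(\lceil m/d\rceil)=\sum_{n\ge1}\frac{\psi(n)}n\,c(\lceil m/n\rceil)\sum_{d\mid n}\mu(d)=c(m).$$
The terms on the left with $d\ge m$ vanish, and the bound follows.
\end{proof}

The last lemma lets us make corrections without leaving the unit circle. It is the reason for using a complex character.

\begin{lemma}[Rotating a pair]\label{rotate}
There is an absolute constant $\gamma_0>0$ with the following property. If $u\in\{1,-1\}$, $v\in\{i,-i\}$ and $\gamma\in\C$ with $|\gamma|\le\gamma_0$, then there are $u',v'\in S^1$, depending continuously on $\gamma$, such that
$$u'+v'=u+v+\gamma,\qquad|u'-u|+|v'-v|\ll|\gamma|.$$
\end{lemma}

\begin{proof}
Consider the map $(\alpha,\beta)\mapsto u\exp(i\alpha)+v\exp(i\beta)$ from $\mathbb R^2$ to $\C$. Its partial derivatives at the origin are $iu$ and $iv$, which are linearly independent over $\mathbb R$. Apply the inverse function theorem.
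\end{proof}

\section{Correcting at the primes}\label{prime-sec}

In this section we prove Theorem \ref{main} and Corollary \ref{cor}. We may assume that $N$ exceeds a large absolute constant. The parameters are chosen in the following order.
\begin{itemize}
\item Let $\ell$ be the least power of $5$ with $\ell\ge\max(G(N),\log N)$.
\item Let $L$ be the least power of $5$ with $\log L\ge20\sqrt{\log N\log\ell}$.
\item Put $R:=L^{1/2}$ and $\kappa:=\log L/(2\log N)$.
\end{itemize}
By \eqref{gtriv} we have $\ell\le N^2$ and $\log\ell\ll\log G(N)$. Therefore
\begin{equation}\label{params}
L\ge\ell^{14},\qquad R^\kappa\ge\ell^{100},\qquad N^\kappa=L^{1/2},
\end{equation}
and
\begin{equation}\label{logL}
\log L\ll\sqrt{\log N\log G(N)}.
\end{equation}
The correction made in the block $I_m$ will have size at most
$$K(m):=\frac{\ell^2m^\kappa}L.$$
This function is increasing, and $K(m)\le\ell^2L^{-1/2}\le\ell^{-5}$ for $m\le N$.

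\begin{proposition}\label{construct}
For each $z\in S^1$ there is a completely multiplicative function $f_z\colon\N\to S^1$ such that
$$\sum_{n\le x}f_z(n)=P_z(x)+O(1)\qquad(1\le x\le N).$$
These functions can be chosen so that $z\mapsto f_z(n)$ is continuous for each $n$.
\end{proposition}

\begin{proof}
If $L>N$, we may take $f_z=\chi_z$ by \eqref{split}. So assume $L\le N$, which gives $\kappa\le1/2$.

Write $f=f_z$. Put $g(p):=f(p)-\chi_z(p)$ at the primes, and $g(n):=0$ at all other $n$. We define $f$ on the primes of $I_m$, together with a number $c(m)$, by induction on $m\le N/L$. Let $w$ be given by \eqref{wdef} with $\psi=\chi_z$. We shall maintain three properties:
\begin{itemize}
\item[(a)] $|w(m)|\le K(m)/(2\ell)$ and $|c(m)|\le K(m)$;
\item[(b)] every cell in $I_m$ satisfies \eqref{cell};
\item[(c)] if $m\ge2$, then \eqref{target} holds.
\end{itemize}
For $m=1$ we take $c(1)=0$, and $f(p)=\chi_z(p)$ for all $p\le L$.

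Let $2\le m\le N/L$, and suppose that the earlier blocks have been treated. Every prime factor of a composite $n\in I_m$ lies in an earlier block, so $f(n)$ is already determined. Define
\begin{equation}\label{cdef}
c(m):=b(m)-\Sigma,\qquad\Sigma:=\sum_{\substack{n\in I_m\\ n\text{ composite}}}(f(n)-\chi_z(n)).
\end{equation}
To prove (a), we estimate $\Sigma$. Abbreviate $K:=K(m)$.

By (a) and (b) for the earlier blocks, all the values of $g$ chosen so far are $O(\ell K/L)$. Let $n=p_1\cdots p_t$ be a composite number in $I_m$, with the primes repeated according to multiplicity. Then $t\le\log N/\log2\le2\ell$. We have the telescoping identity
\begin{equation}\label{tele}
f(n)-\chi_z(n)=\sum_{a=1}^tg(p_a)\prod_{j<a}f(p_j)\prod_{j>a}\chi_z(p_j).
\end{equation}
All factors in the products have modulus one, so $\prod_{j<a}f(p_j)$ differs from $\prod_{j<a}\chi_z(p_j)$ by $O(\ell^2K/L)$. Hence
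$$f(n)-\chi_z(n)=\sum_{a=1}^tg(p_a)\chi_z(n/p_a)+O(\ell^4K^2/L^2).$$
Since $K\le1$, the error terms contribute $O(\ell^4K/L)$ to $\Sigma$. We divide the main terms according to the size of $e:=n/p_a\ge2$.

First consider the terms with $e\le R$. If $g(p_a)\ne0$, then $p_a>L>e$, so $p_a$ divides $n$ exactly once. Thus these terms add up to the left-hand side of \eqref{small-e} with $\psi=\chi_z$. By (b), their sum is
$$\sum_{2\le e\le R}\frac{\chi_z(e)}e\,c(\lceil m/e\rceil)+O(R\ell K/L).$$

Now consider the terms with $e>R$. If $e\ge m$, then $c(\lceil m/e\rceil)=0$. Otherwise $\lceil m/e\rceil\le2m/R$. In both cases (a) gives
\begin{equation}\label{decay}
|c(\lceil m/e\rceil)|\ll R^{-\kappa}K.
\end{equation}
By \eqref{nest}, the prime $p_a$ lies in $I_{\lceil m/e\rceil}$, and so $g(p_a)\ll\ell R^{-\kappa}K/L$ by (b). There are at most $2\ell L$ terms altogether, so those with $e>R$ contribute $O(\ell^2R^{-\kappa}K)$.

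The bound \eqref{decay} also shows that the terms $e>R$ in \eqref{wdef} have sum $O(\ell R^{-\kappa}K)$. The term $e=1$ there is $c(m)$. Combining these estimates with \eqref{cdef}, we find that
$$w(m)=b(m)+O\Big(\Big(\frac{\ell^4}L+\frac{R\ell}L+\frac{\ell^2}{R^\kappa}\Big)K\Big).$$
We have $|b(m)|=1/L\le K/\ell^2$, so \eqref{params} yields $w(m)\ll K/\ell^2$. The implied constant is absolute, and in particular does not depend on $m$. As $\ell\ge\log N$ is large, it follows that $|w(m)|\le K/(2\ell)$. Since $\sum_{d<m}1/d\le2\ell$ and $K(\cdot)$ is increasing, Lemma \ref{invert} now gives $|c(m)|\le K$. This proves (a).

Each cell in $I_m$ consists of $\ell\ge G(N)$ consecutive integers in $[1,N]$. It therefore contains primes $p\equiv\pm1$ and $p'\equiv\pm2\pmod5$, which we select independently of $z$. Apply Lemma \ref{rotate} with $u=\chi(p)$, $v=\chi(p')$ and $\gamma=\ell c(m)/L$; by (a) we have $|\gamma|\le\gamma_0$. Set $f(p):=u'$ and $f(p'):=v'$, and let $f$ agree with $\chi_z$ at the other primes of the cell. Then (b) holds, with the absolute constant from Lemma \ref{rotate}. Summing over the cells gives $\sum_{p\in I_m}g(p)=c(m)$, so (c) follows from \eqref{cdef}. This completes the induction.

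At all remaining primes put $f(p):=\chi_z(p)$. Every value of $g$ is $O(\ell^{-4}/L)$, so \eqref{tele} gives
$$|f(n)-\chi_z(n)|\ll\ell^{-3}/L\qquad(n\le N).$$
The hypotheses of Lemma \ref{drift} therefore hold for all $x\le N$, which proves the required formula. Each step of the construction depends continuously on $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(n)$ be the function $z\mapsto f_z(n)$, which is a unit vector in $L^2(S^1)$. Let $n\le N$ and $d\in\N$. By complete multiplicativity, Proposition \ref{construct} and \eqref{pz},
\begin{equation}\label{vector}
\Big\|\sum_{j=1}^nf(jd)\Big\|^2=\int_{S^1}|f_z(d)|^2\Big|\sum_{j=1}^nf_z(j)\Big|^2dz\ll\log L.
\end{equation}
The theorem now follows from \eqref{logL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $B(N)$ denote the bound to be proved, and put $N_t:=2^{2^t}$ for $t\ge1$. Let $f^{(t)}$ be the sequence in $L^2(S^1)$ given by Theorem \ref{main} for $N_t$. Under the hypothesis, its sums of length at most $N_t$ are $O(B(N_t))$. Define $f:=f^{(1)}$ on $[1,N_1]$, and $f:=f^{(t)}$ on $(N_{t-1},N_t]$ for $t\ge2$.

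The part of a progression $d,2d,\dots,nd$ lying in one of these ranges is the difference of two initial segments. Hence, if $N_{t-1}<N\le N_t$, then
$$\disc(f;N)\ll\sum_{j\le t}B(N_j)\ll B(N_t)\ll B(N).$$
Here we used that $B(N_j)$ grows geometrically in $j$, and that $N_t\le N^2$.
\end{proof}

\begin{remark}
The growth factor $m^\kappa$ in $K(m)$ is needed only because we exhibited no cancellation among the terms with $e>R$. If those terms cancelled as random signs do, one could hope to take $L$ to be a power of $\ell$. Together with Cram\'er's model, this suggests that $D(N)\ll\sqrt{\log\log N}$. We do not know how to obtain such cancellation in every block, and this remark is only heuristic.
\end{remark}

\section{Smooth differences}\label{smooth-sec}

In this section we prove Theorem \ref{smooth}. We may assume that $y$ exceeds a large absolute constant, choosing any additional signs $\epsilon_p$ arbitrarily. The words smooth and rough will refer to this $y$.

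We use a standard consequence of the fundamental lemma of the sieve \cite[Chapter 6]{ik}. There are absolute constants $C_1,c_1>0$ such that, if $\ell\ge y^{C_1}$, then any $\ell$ consecutive positive integers include at least $c_1\ell/\log y$ rough numbers in each reduced residue class modulo $5$.

We now choose new parameters.
\begin{itemize}
\item Put $\Lambda:=\log y$, and let $\ell$ be the least power of $5$ with $\ell\ge y^{C_1}$.
\item Put $R:=y^{6\log\Lambda}$, so that $R^{-1/\Lambda}=\Lambda^{-6}$.
\item Let $L$ be the least power of $5$ with $L\ge R^2$.
\end{itemize}
For large $y$ we have
\begin{equation}\label{params2}
\ell\mid L,\qquad Ry\le L,\qquad R\ell/L\le\Lambda^{-5},\qquad\log L\ll\log y\log\log y.
\end{equation}

\begin{lemma}[Large smooth parts are rare]\label{rare}
We have
$$\sum_{e\text{ smooth}}\frac1e\ll\Lambda,\qquad\sum_{\substack{e>R\\ e\text{ smooth}}}\frac1e\ll\Lambda^{-5}.$$
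Moreover, every block contains $O(L\Lambda^{-5})$ integers whose smooth part exceeds $R$.
\end{lemma}

\begin{proof}
We use Rankin's trick with $\sigma:=1/\Lambda$. For $p\le y$ we have $p^\sigma=1+O(\sigma\log p)$, so Mertens' estimates give
$$\sum_{e\text{ smooth}}e^{\sigma-1}=\prod_{p\le y}(1-p^{\sigma-1})^{-1}\ll\exp\Big(\sum_{p\le y}\frac{1+O(\sigma\log p)}p\Big)\ll\Lambda.$$
This implies the first bound. It also implies the second, because $R^{-\sigma}=\Lambda^{-6}$.

An integer whose smooth part exceeds $R$ has a smooth divisor $d$ with $R<d\le Ry\le L$. Each such $d$ has at most $2L/d$ multiples in a block. Summing over $d$ gives the last assertion.
\end{proof}

Both parts of the theorem rest on the following estimate. Let $\psi$ be a completely multiplicative function with $|\psi(p)|=1$ for $p\le y$ and $\psi(p)=0$ for $p>y$. For a function $g$ supported on the rough numbers and for $m\ge2$, put
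$$\Sigma_m:=\sum_{e\ge2}\psi(e)\sum_{r:\,er\in I_m}g(r).$$
By \eqref{nest}, this involves only the values of $g$ on $I_1,\dots,I_{m-1}$.

\begin{lemma}\label{step}
Let $m\ge2$ and $c(1)=0$. Suppose that $|c(m')|\le K$ for all $m'<m$. Suppose also that on each of $I_1,\dots,I_{m-1}$ we have $|g|\le\eta$, and $g$ follows $c$ within $\delta$. Then, for any value of $c(m)$, the quantity \eqref{wdef} satisfies
$$w(m)=c(m)+\Sigma_m+O\big(R\delta+(L\eta+K)\Lambda^{-5}\big).$$
\end{lemma}

\begin{proof}
For $2\le e\le R$ use \eqref{small-e}. Each $n\in I_m$ has only one factorisation into a smooth number and a rough number. So by Lemma \ref{rare}, the terms with $e>R$ contribute $O(L\eta\Lambda^{-5})$ to $\Sigma_m$ and $O(K\Lambda^{-5})$ to $w(m)$.
\end{proof}

In each construction below we prove by induction on $m$ that
\begin{equation}\label{ind}
|w(m)|\le K\Lambda^{-3/2}\qquad\text{and}\qquad|c(m)|\le K,
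\end{equation}
for a suitable $K$ independent of $m$. By Lemmas \ref{invert} and \ref{rare}, the first inequality for all indices up to $m$ implies the second at $m$, provided that $y$ is large. At each step it therefore suffices to show that $w(m)\ll K\Lambda^{-2}$.

\begin{proof}[Proof of Theorem \ref{smooth}(i)]
Fix $z\in S^1$, and let $\psi$ agree with $\chi_z$ on the smooth numbers. We shall define $f_z(r)\in S^1$ for rough $r$, and then set $f_z(er):=\chi_z(e)f_z(r)$ for smooth $e$. Let $g:=f_z-\chi_z$ on the rough numbers and $g:=0$ elsewhere. Put $K:=\Lambda^2/L$.

On $I_1$ take $g=0$ and $c(1)=0$. Let $m\ge2$. Suppose that the earlier blocks satisfy \eqref{ind} and \eqref{cell}, and that $|g|\ll\Lambda K/L$ on them. Define $c(m):=b(m)-\Sigma_m$, with $b$ as in \eqref{bdef}. We apply Lemma \ref{step} with $\eta\ll\Lambda K/L$ and $\delta\ll\ell K/L$. In view of \eqref{params2}, this gives
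$$w(m)=b(m)+O(K\Lambda^{-4})\ll K\Lambda^{-2}.$$
Hence \eqref{ind} holds at $m$.

Put $t:=\lceil c_1\ell/\Lambda\rceil$. In each cell of $I_m$ select, independently of $z$, $t$ disjoint pairs of rough numbers $r\equiv1$ and $r'\equiv2\pmod5$. Define $f_z$ on each pair by Lemma \ref{rotate}, with $u=1$, $v=i$ and
$$\gamma=\frac{\ell c(m)}{Lt}\ll\frac{\Lambda K}L.$$
At the other rough numbers of the cell put $f_z:=\chi_z$. Then \eqref{cell} holds and $|g|\ll\Lambda K/L$ on $I_m$, with constants that do not depend on $m$. This completes the induction.

For every $m\ge2$, the sum of $f_z-\chi_z$ over $I_m$ is $c(m)+\Sigma_m=b(m)$. Also $|f_z-\chi_z|\ll\Lambda^3/L^2$ everywhere, which is at most $1/L$ for large $y$. Lemma \ref{drift} gives
$$\sum_{n\le x}f_z(n)=P_z(x)+O(1)\qquad\text{for all }x\ge1.$$
For smooth $d$ we have $f_z(jd)=\chi_z(d)f_z(j)$. By \eqref{pz} and \eqref{params2}, any fixed $z$ therefore gives the scalar sequence. The construction is continuous in $z$, so we may also form the unit vectors $z\mapsto f_z(n)$ in $L^2(S^1)$. The computation \eqref{vector} then gives the vector bound.
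\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}(ii)]
Now take $\psi(p):=\epsilon_p$ for $p\le y$, and $K:=L\Lambda^{-3}$. We shall choose signs $g(r)$ at the rough numbers, with $g:=0$ elsewhere, and set $f(er):=\psi(e)g(r)$ for smooth $e$ and rough $r$. Write $F(x):=\sum_{n\le x}f(n)$. Besides \eqref{ind}, we maintain that $g$ follows $c$ within $O(\ell)$ on each block, and that $|F(Lm)|\le1$ for $m\ge2$.

On $I_1$ take $c(1)=0$, and let the signs alternate along the rough numbers. The sum of $g$ over any subinterval of $I_1$ is then at most $1$ in magnitude. Separating the smooth parts $e\le R$ from the others, and using Lemma \ref{rare}, we get
$$F(L)\ll R+L\Lambda^{-5}\ll L\Lambda^{-5}.$$

Let $m\ge2$, and define $c(m):=-F(L(m-1))-\Sigma_m$. We apply Lemma \ref{step} with $\eta=1$ and $\delta\ll\ell$. Using \eqref{params2}, we obtain
$$w(m)=-F(L(m-1))+O(L\Lambda^{-5})\ll K\Lambda^{-2}.$$
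Hence \eqref{ind} holds at $m$.

It remains to choose the signs on $I_m$. A cell contains some number $t\ge c_1\ell/\Lambda$ of rough integers. The sum of $g$ over the cell can be made equal to any of $-t,-t+2,\dots,t$. For large $y$,
$$t\ge\ell\Lambda^{-3}+2\ge\frac{\ell|c(m)|}L+2.$$
Treating the cells from left to right, we can therefore arrange that, for every $j$, the sum of $g$ over the first $j$ cells of $I_m$ is within $1$ of $j\ell c(m)/L$. Then $g$ follows $c$ within $O(\ell)$ on $I_m$. Moreover
$$F(Lm)=F(L(m-1))+\Sigma_m+\sum_{r\in I_m}g(r)=\sum_{r\in I_m}g(r)-c(m),$$
which is at most $1$ in magnitude. This completes the induction.

It follows that $F(x)\ll L$ for all $x$. For smooth $d$ we have $\sum_{j\le n}f(jd)=\psi(d)F(n)$, and $L\le y^{O(\log\log y)}$ by \eqref{params2}.
\end{proof}

\end{document}
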